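# Optimality conditions for the fractional Caginalp system without approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Sprekels proved that the control-to-state map of a Caginalp system with fractional operators is Fréchet differentiable. They derived first-order optimality conditions for smooth potentials and for the double obstacle potential. We give short proofs of these theorems under weaker hypotheses. In the smooth case, one linear lemma covers the difference of two states, the linearized system and the adjoint system. In the obstacle case, a stability estimate and the minimax theorem replace the deep quench approximation. The latter argument works for every convex nonsmooth part of the potential, and for the obstacle it also gives a complementarity condition.

## 1. Setting and results

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain, $Q=\Omega\times(0,T)$, and $H=L^2(\Omega)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $L^r(X)$, $H^1(X)$ for $L^r(0,T;X)$, $H^1(0,T;X)$. For a nonnegative self-adjoint operator $P$ in $H$, let $V_P=D(P^{1/2})$ with the graph norm, and put
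$$W_P=H^1(V_P^*)\cap L^2(V_P)\subset C([0,T];H),$$
$$X_P=H^1(H)\cap L^2(D(P))\subset C([0,T];V_P).$$

**Our $A$ and $B$ are the fractional powers called $A^{2\rho}$ and $B^{2\sigma}$ in [1].** We assume throughout:

- **(H1)** $A$ and $B$ are nonnegative and self-adjoint with compact resolvents, and $V_A,V_B\subset L^4(\Omega)$ continuously.
- **(H2)** $F=F_1+F_2$, where $F_1:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous with $F_1(0)=0$. Moreover $F_2\in C^2(\mathbb R)$, $\ell\in C^1(\mathbb R)$, and $F_2'',\ell,\ell'$ are bounded.
- **(H3)** $\theta_0\in V_A$, $\varphi_0\in V_B$ and $F_1(\varphi_0)\in L^1(\Omega)$.

Let $\Phi(v)=\int_\Omega F_1(v)$ on $V_B$, with subdifferential $\partial\Phi(v)\subset V_B^*$. The state system is
$$\partial_t\theta+\ell(\varphi)\partial_t\varphi+A\theta=u,\qquad \theta(0)=\theta_0,\tag{1}$$
$$\partial_t\varphi+B\varphi+\partial\Phi(\varphi)+F_2'(\varphi)\ni\ell(\varphi)\theta,\qquad\varphi(0)=\varphi_0.\tag{2}$$

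The only fact about this system that our proofs import is the earlier theorem that defines the control-to-state map [2, Theorem 2.8]:

*For each $u\in L^2(Q)$, the system has a unique solution $S(u)=(\theta,\varphi)$ with $\theta\in X_A$, $\varphi\in Y:=H^1(H)\cap L^\infty(V_B)$ and $F_1(\varphi)\in L^1(Q)$.*

The embedding hypothesis of that theorem holds with exponents $4$ and $8/3$, since $V_B\subset L^{8/3}(\Omega)$ is compact by interpolation.

The control problem is to minimize
$$J(u)=\tfrac{\beta_1}2\|\varphi(T)-\varphi_\Omega\|^2+\tfrac{\beta_2}2\int_Q|\varphi-\varphi_Q|^2+\tfrac{\beta_3}2\|\theta(T)-\theta_\Omega\|^2+\tfrac{\beta_4}2\int_Q|\theta-\theta_Q|^2+\tfrac{\beta_5}2\int_Qu^2$$
over $U_{\rm ad}=\{u:u_{\min}\le u\le u_{\max}\}$, where $(\theta,\varphi)=S(u)$. Here $\beta_i\ge0$, the targets are square integrable, and $u_{\min}\le u_{\max}$ belong to $L^\infty(Q)$. Fix an open ball $U\supset U_{\rm ad}$ in $L^\infty(Q)$. Theorems 1 and 2 use the separation hypothesis of [1]:

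- **(Sep)** $V_B\cap L^\infty(\Omega)$ is dense in $V_B$. There is a compact interval $I$, near which $F_1$ is $C^2$, such that $\varphi\in I$ a.e. for every $u\in U$.

Fix $\bar u\in U$, let $(\bar\theta,\bar\varphi)=S(\bar u)$, and set
$$a=\ell(\bar\varphi)\in L^\infty(Q),\qquad b=\partial_ta=\ell'(\bar\varphi)\partial_t\bar\varphi\in L^2(Q),$$
$$c_0=F_2''(\bar\varphi)-\ell'(\bar\varphi)\bar\theta\in L^\infty(L^4).$$
Under (Sep), also set $c=c_0+F_1''(\bar\varphi)$. Finally, let
$$g_1=\beta_1(\bar\varphi(T)-\varphi_\Omega),\quad g_2=\beta_2(\bar\varphi-\varphi_Q),\quad g_3=\beta_3(\bar\theta(T)-\theta_\Omega),\quad g_4=\beta_4(\bar\theta-\theta_Q).$$

**Theorem 1 (differentiability).** *Assume (Sep). Then $S:U\to W_A\times X_B$ is Fréchet differentiable at $\bar u$, and $DS(\bar u)h$ is the unique solution $(\eta,\xi)\in W_A\times X_B$ of*
$$\partial_t\eta+A\eta+a\partial_t\xi+b\xi=h,\qquad \partial_t\xi+B\xi-a\eta+c\xi=0,\qquad\eta(0)=\xi(0)=0.\tag{3}$$

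**Theorem 2 (optimality, smooth case).** *Assume (Sep) and $\beta_3\theta_\Omega\in V_A$. The adjoint system*
$$-\partial_tq+Aq-ap=g_4,\qquad q(T)=g_3,\tag{4}$$
$$-\partial_tp+Bp-a\partial_tq+cp=g_2,\qquad p(T)=g_1-a(T)g_3,\tag{5}$$
*has a unique solution $(p,q)\in W_B\times X_A$. If $\bar u$ is optimal, then*
$$\int_Q(q+\beta_5\bar u)(u-\bar u)\ge0\qquad\text{for all }u\in U_{\rm ad}.\tag{6}$$

**Theorem 3 (optimality, nonsmooth case).** *Let $\beta_3\theta_\Omega\in V_A$ and let $\bar u$ be optimal; (Sep) is not assumed. Put $Z=\{v\in W_B:v(0)=0\}$. There exist $p\in L^\infty(H)\cap L^2(V_B)$, $q\in X_A$ and $\Lambda\in Z^*$ satisfying (4), (6) and, for all $v\in Z$,*
$$\langle\Lambda,v\rangle=(g_1-a(T)g_3,v(T))+\int_Q(g_2+a\partial_tq-c_0p)v-\int_0^T\langle\partial_tv+Bv,p\rangle.\tag{7}$$

## 2. Previous work and what is new

These statements contain the main theorems of Colli, Gilardi and Sprekels [1], cited in the arXiv numbering.

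- Theorem 1 contains [1, Theorem 3.3], whose target space is $W_A\times Y$.
- Theorem 2 contains [1, Theorems 4.2 and 4.3].
- Theorem 3 contains [1, Theorem 4.10]. There $F_1$ is the indicator function of $[-1,1]$, $B=-\Delta$, and $A=(-\Delta)^{2\rho}$ with $\rho=1/2$ or $\rho>3/4$.

We do not need the $L^6$ embeddings (A8) or the restriction (A10) to Laplacians. We also require one derivative fewer of $F$ and $\ell$. The existence of minimizers and the sufficient conditions for separation in [1] are separate statements, which we neither use nor reprove.

I know of no proof of these theorems other than that in [1]. Later work on related Caginalp systems has the same organization, in both the obstacle case [3] and the smooth case [4]. Implicit function arguments for other phase field systems [5] work in spaces of bounded functions. They need $L^\infty$ estimates for the linearized system, which (H1) does not supply.

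The simplifications are as follows.

| Step | In [1] | Here |
|---|---|---|
| Linearized and adjoint systems | Two Galerkin constructions | One Neumann series (Lemma 1) |
| Stability | Two energy estimates with 13 terms, one after formal differentiation in time | Lemma 1 again |
| Remainder | Second-order Taylor expansions and an eight-term energy estimate | Lemma 1 and dominated convergence |
| Obstacle | Logarithmic approximation, separation, the whole smooth theory, adapted control problems, and limits of states, controls and adjoints | Two short estimates and minimax, independent of the smooth theory |

The general tools are classical. Factoring an increment through a slope is Carathéodory's view of differentiation. Integrating the heat balance in time is standard for Caginalp systems; compare [2]. Using Lipschitz stability to compare a minimizer with infeasible points is the idea of exact penalization [6]. Minimax arguments were used in the control of variational inequalities by Shi [7], and are combined with exact penalties in [8]. The new points are the reduction of the smooth theory to Lemma 1 and the comparison with a frozen phase variable in Section 5.

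## 3. One linear lemma

We use the standard theory of the linear heat equation [9]. For $f\in L^2(V_P^*)$ and $v_0\in H$, the problem $\partial_tv+Pv=f$, $v(0)=v_0$, has a unique solution in $W_P$. It lies in $X_P$ if $f\in L^2(H)$ and $v_0\in V_P$. The corresponding estimates are
$$\|v\|_{W_P(0,t)}^2\le C\Big(\|v_0\|^2+\int_0^t\|f\|_{V_P^*}^2\Big),\qquad \|v\|_{X_P(0,t)}^2\le C\Big(\|v_0\|_{V_P}^2+\int_0^t\|f\|^2\Big).\tag{8}$$
The norms on the left include $\sup_{[0,t]}\|v\|$ and $\sup_{[0,t]}\|v\|_{V_P}$ respectively, and $C$ is independent of $t\le T$. By (H1) and duality, we also have $\|f\|_{V_P^*}\le C\|f\|_{4/3}$ for $P=A,B$.

**Lemma 1.** *Let $(P,R)$ be $(A,B)$ or $(B,A)$, and suppose that*
$$\|\alpha\|_{L^\infty(Q)}+\|\gamma_0\|_{L^2(Q)}+\|\gamma_1\|_{L^4(Q)}+\|\gamma_2\|_{L^4(Q)}\le M.$$
*For data $(f,g,w_0,z_0)\in L^2(V_P^*)\times L^2(H)\times H\times V_R$, the system*
$$\begin{aligned}\partial_tw+Pw+\alpha\partial_tz+\gamma_0z+\gamma_1w&=f,&w(0)&=w_0,\\ \partial_tz+Rz-\alpha w+\gamma_2z&=g,&z(0)&=z_0,\end{aligned}\tag{9}$$
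*has a unique solution in $W_P\times X_R$. Its norm is at most $C(M)$ times that of the data.*

*Proof.* For $x=(w,z)$, let $|x|_t$ be its norm in $W_P(0,t)\times X_R(0,t)$. The triangular system
$$\partial_tw+Pw+\alpha\partial_tz=f,\qquad\partial_tz+Rz=g$$
is uniquely solved and estimated by (8), first for $z$ and then for $w$. Let $x^0$ be its solution with the given data. Let $Kx$ be its solution with zero initial data and right-hand sides $-\gamma_0z-\gamma_1w$ and $\alpha w-\gamma_2z$. Then (9) reads $x=x^0+Kx$.

Hölder's inequality gives, at almost every time,
$$\|\gamma_0z+\gamma_1w\|_{4/3}+\|\alpha w-\gamma_2z\|\le m\,(\|w\|+\|z\|_4),$$
where $m=M+\|\gamma_0\|+\|\gamma_1\|_4+\|\gamma_2\|_4$ has norm at most $CM$ in $L^2(0,T)$. Hence
$$|Kx|_t^2\le C\int_0^tm(r)^2|x|_r^2\,dr,\qquad\text{and by induction}\qquad |K^nx|_t^2\le\frac1{n!}\Big(C\int_0^tm^2\Big)^n|x|_T^2.$$
Thus $\sum_nK^n$ converges to an inverse of $\mathrm{Id}-K$, of norm at most $C(M)$. ∎

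## 4. The smooth case

### Proof of Theorem 1

Let $u\in U$ and $(\theta,\varphi)=S(u)$. As in [1], we first turn (2) into an equation. For a.e. $t$ and every bounded $v\in V_B$, (Sep) shows that $\varepsilon\mapsto\Phi(\varphi(t)+\varepsilon v)$ has derivative $(F_1'(\varphi(t)),v)$ at zero. By density, the subgradient in (2) is $F_1'(\varphi)\in L^\infty(Q)$. Therefore $B\varphi\in L^2(H)$ and $\varphi\in X_B$.

Put $h=u-\bar u$, $y=\theta-\bar\theta$ and $z=\varphi-\bar\varphi$. For a continuous function $\psi$, write $[\psi]=\int_0^1\psi(\bar\varphi+rz)\,dr$. Subtracting the state equations gives exactly
$$\partial_ty+Ay+a_u\partial_tz+b_uz=h,\qquad\partial_tz+Bz-a_uy+c_uz=0,$$
with zero initial data and
$$a_u=\ell(\varphi),\qquad b_u=[\ell']\,\partial_t\bar\varphi,\qquad c_u=[F'']-[\ell']\,\bar\theta.$$
Uniformly in $u$, we have $|a_u|\le C$, $|b_u|\le C|\partial_t\bar\varphi|$ and $|c_u|\le C(1+|\bar\theta|)$. Lemma 1 yields
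$$\|(y,z)\|_{W_A\times X_B}\le C\|h\|_{L^2(Q)}.\tag{10}$$
In particular, $z\to0$ in $L^\infty(L^4)$ as $\|h\|_{L^2(Q)}\to0$. It follows that
$$\omega(u):=\|a_u-a\|_{L^\infty(L^4)}+\|b_u-b\|_{L^2(Q)}+\|c_u-c\|_{L^4(Q)}\longrightarrow0.$$
For the first term, use that $\ell$ is Lipschitz. For the other two, use dominated convergence along subsequences on which $z\to0$ a.e.

Lemma 1 with coefficients $(\alpha,\gamma_0,\gamma_1,\gamma_2)=(a,b,0,c)$ shows that (3) has a unique solution, which is a bounded linear function of $h$. The remainder $(y-\eta,z-\xi)$ solves (9) with these same coefficients, zero initial data, and
$$f=-(a_u-a)\partial_tz-(b_u-b)z,\qquad g=(a_u-a)y-(c_u-c)z.$$
By Hölder's inequality,
$$\|f\|_{L^2(L^{4/3})}+\|g\|_{L^2(Q)}\le C\omega(u)\big(\|\partial_tz\|_{L^2(Q)}+\|z\|_{L^\infty(L^4)}+\|y\|_{L^2(L^4)}\big).$$
Lemma 1 and (10) now bound the remainder in $W_A\times X_B$ by $C\omega(u)\|h\|_{L^2(Q)}=o(\|h\|_{L^\infty(Q)})$. ∎

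The notion of solution in [1] includes $\partial_t\bar\varphi\in L^2(V_B)$. In that case $b\xi\in L^2(Q)$, and (8) gives $\|\eta\|_{X_A}\le C\|h\|_{L^2(Q)}$. So $(\eta,\xi)$ is also the strong solution considered there.

### Proof of Theorem 2

We first record two identities that do not need (Sep). Put
$$G(y,z)=(g_1,z(T))+(g_3,y(T))+\int_Q(g_2z+g_4y).$$
If $(y,z)=S(\bar u+h)-S(\bar u)$, expanding the squares gives
$$J(\bar u+h)-J(\bar u)=G(y,z)+\beta_5\int_Q\bar uh+O\Big(\|y(T)\|^2+\|z(T)\|^2+\int_Q(y^2+z^2+h^2)\Big).\tag{11}$$
Next, $g_3\in V_A$. So for each $p\in L^2(Q)$, equation (4) has a unique solution $q^p\in X_A$, which depends affinely and continuously on $p$. Integration by parts gives
$$\int_0^T\langle\partial_ty+Ay,q^p\rangle=(g_3,y(T))+\int_Q(g_4+ap)y\qquad(y\in W_A,\ y(0)=0).\tag{12}$$

After time reversal, (5) and (4) form the system (9) with $(P,R)=(B,A)$, $(w,z)=(p,q)$ and coefficients $(a,0,c,0)$. Lemma 1 gives existence and uniqueness.

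Let $(\eta,\xi)$ solve (3). Take $y=\eta$ in (12). Also test (5) with $\xi$ and use the second equation of (3). This gives
$$\int_Q\big(h-\partial_t(a\xi)\big)q=(g_3,\eta(T))+\int_Q(g_4+ap)\eta,$$
$$\int_Qap\eta=(g_1-a(T)g_3,\xi(T))+\int_Q(g_2+a\partial_tq)\xi.$$
Moreover,
$$\int_Q\big(\partial_t(a\xi)\,q+a\xi\,\partial_tq\big)=(a(T)g_3,\xi(T)),$$
since $a,\xi,q$ are absolutely continuous in time for a.e. point of $\Omega$ and all the products are integrable. Adding the three identities gives $\int_Qhq=G(\eta,\xi)$.

By (11) and Theorem 1, $DJ(\bar u)h=\int_Q(q+\beta_5\bar u)h$. Since $U_{\rm ad}$ is convex, (6) follows. ∎

## 5. The nonsmooth case

The idea is to vary the control while freezing the phase at $\bar\varphi$. This violates (2) by a residual that is linear in the variation. We bound the resulting error in the cost by a dual norm of the residual, and obtain $p$ by duality.

We first need the basic energy bound. Test (1) with $\theta$ and (2) with $\partial_t\varphi$, using the chain rule [10, Lemme 3.3] for the convex functional $\frac12\|B^{1/2}\cdot\|^2+\Phi$ on $H$. The coupling terms cancel:
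$$\frac d{dt}\Big(\tfrac12\|\theta\|^2+\tfrac12\|B^{1/2}\varphi\|^2+\Phi(\varphi)\Big)+\|A^{1/2}\theta\|^2+\|\partial_t\varphi\|^2=(u,\theta)-(F_2'(\varphi),\partial_t\varphi).$$
Since $\|F_2'(\varphi(t))\|^2\le C(1+\int_0^t\|\partial_t\varphi\|^2)$, Gronwall's lemma gives
$$\|\theta\|_{L^2(V_A)}+\|\partial_t\varphi\|_{L^2(Q)}\le C\qquad(u\in U_{\rm ad}).\tag{13}$$

**Lemma 2.** *Let $d\in H^1(H)$ and $y\in X_A$ satisfy $\partial_ty+Ay=-\partial_td$ and $y(0)=d(0)=0$. For $t,\tau\in(0,T]$,*
$$\int_0^t\|y\|^2\le C\int_0^t\|d\|^2,\qquad\|y(T)\|\le\Big(1+\log\frac T\tau\Big)\|d\|_{L^\infty(H)}+\sqrt\tau\,\|\partial_td\|_{L^2(Q)}.$$

*Proof.* The primitive $w(t)=\int_0^ty$ solves $\partial_tw+Aw=-d$, so (8) gives the first bound. For the second, split Duhamel's formula at $T-\tau$ and integrate by parts on $(0,T-\tau)$:
$$-y(T)=e^{-\tau A}d(T-\tau)-\int_0^{T-\tau}Ae^{-(T-t)A}d(t)\,dt+\int_{T-\tau}^Te^{-(T-t)A}\partial_td(t)\,dt.$$
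Now use $\|e^{-rA}\|\le1$ and $\|Ae^{-rA}\|\le1/r$. ∎

Let $\hat\ell(r)=\int_0^r\ell$. This function is Lipschitz, and $\partial_t\hat\ell(\varphi)=\ell(\varphi)\partial_t\varphi$. Let $E=L^\infty(H)\cap L^2(V_B)$, with the sum of the two norms. Its closed unit ball $\mathcal B$ is convex, closed and bounded in $L^2(V_B)$, hence weakly compact there. Define the continuous seminorm
$$N(k)=\max_{p\in\mathcal B}\int_0^T\langle k,p\rangle\qquad(k\in L^2(V_B^*)).$$

**Lemma 3.** *Let $u\in U_{\rm ad}$ and $(\theta,\varphi)=S(u)$. Suppose $(\tilde\theta,\tilde\varphi)\in X_A\times Y$ satisfies (1)–(2) with the same data, except that the right-hand side of (2) is $\ell(\tilde\varphi)\tilde\theta-k$, where $k\in L^2(V_B^*)$. Then*
$$\|\varphi-\tilde\varphi\|_E\le C_*N(k),$$
*with $C_*$ independent of $u,k,\tilde\theta,\tilde\varphi$.*

*Proof.* Put $y=\theta-\tilde\theta$ and $z=\varphi-\tilde\varphi$. Lemma 2 with $d=\hat\ell(\varphi)-\hat\ell(\tilde\varphi)$ gives $\int_0^t\|y\|^2\le C\int_0^t\|z\|^2$.

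Test the difference of the two inclusions with $z$. Since $\partial\Phi$ is monotone and $|\ell(\varphi)\theta-\ell(\tilde\varphi)\tilde\theta|\le C(|y|+|\theta||z|)$, we obtain
$$\tfrac12\tfrac d{dt}\|z\|^2+\|z\|_{V_B}^2\le C\big(\|y\|+\|z\|+\|\theta\|_4\|z\|_{V_B}\big)\|z\|+\langle k,z\rangle.$$
Cutting off $z$ after time $t$ does not increase its $E$-norm, so $\int_0^t\langle k,z\rangle\le N(k)\|z\|_E$. Young's inequality now gives
$$\|z(t)\|^2+\int_0^t\|z\|_{V_B}^2\le C\int_0^t(1+\|\theta\|_4^2)\|z\|^2+2N(k)\|z\|_E.$$
By (13) and Gronwall's lemma, $\|z\|_E^2\le C_*N(k)\|z\|_E$. ∎

### Proof of Theorem 3

**Step 1: freeze the phase.** Fix $u\in U_{\rm ad}$ and put $h=u-\bar u$. For $0<s<1$, let $(\theta_s,\varphi_s)=S(\bar u+sh)$. Let $\eta\in X_A$ solve
$$\partial_t\eta+A\eta=h,\qquad\eta(0)=0.$$
The pair $(\bar\theta+s\eta,\bar\varphi)$ satisfies the hypothesis of Lemma 3 for the control $\bar u+sh$, with $k=sa\eta$. Hence
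$$\|\varphi_s-\bar\varphi\|_E\le C_*\,s\,N(a\eta).\tag{14}$$

Let $d_s=\hat\ell(\varphi_s)-\hat\ell(\bar\varphi)$. By (14) and (13), $\|d_s\|_{L^\infty(H)}=O(s)$ and $\|\partial_td_s\|_{L^2(Q)}=O(1)$. Apply Lemma 2 to $\theta_s-\bar\theta-s\eta$, with $\tau=Ts^2$. As $s\to0$,
$$\|\theta_s-\bar\theta\|_{L^2(Q)}=O(s),\qquad\|\theta_s(T)-\bar\theta(T)\|=O(s|\log s|).$$
Thus the quadratic terms in (11), for the increment $sh$, are $o(s)$.

**Step 2: use optimality.** Take $p=0$ and $y=\theta_s-\bar\theta$ in (12). Since $\partial_ty+Ay=sh-\partial_td_s$, integration by parts gives
$$G(\theta_s-\bar\theta,\varphi_s-\bar\varphi)=s\int_Qq^0h+\Gamma(\varphi_s)-\Gamma(\bar\varphi),$$
where
$$\Gamma(\psi)=(g_1,\psi(T))-\big(g_3,\hat\ell(\psi(T))\big)+\int_Q\big(g_2\psi+\hat\ell(\psi)\,\partial_tq^0\big).$$
Since $\bar u$ is optimal, (11) yields
$$0\le s\int_Q(q^0+\beta_5\bar u)h+\Gamma(\varphi_s)-\Gamma(\bar\varphi)+o(s).\tag{15}$$

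The functional $\Gamma$ is Lipschitz on $C([0,T];H)$. Put $\kappa=C_*\operatorname{Lip}(\Gamma)$, which does not depend on $u$. Insert (14) in (15), divide by $s$ and let $s\to0$:
$$0\le\int_Q(q^0+\beta_5\bar u)h+\kappa N(a\eta).$$
By (12), $\int_Qap\eta=\int_Q(q^p-q^0)h$. The last inequality therefore says that
$$\max_{p\in\kappa\mathcal B}\int_Q(q^p+\beta_5\bar u)(u-\bar u)\ge0\qquad\text{for every }u\in U_{\rm ad}.\tag{16}$$

**Step 3: exchange the quantifiers.** We use the following case of the minimax theorem [11].

*Let $\mathcal K$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $\mathcal D$ be a nonempty convex set. If $f:\mathcal K\times\mathcal D\to\mathbb R$ is affine in each variable and continuous in the first, then $\max_{\mathcal K}\inf_{\mathcal D}f=\inf_{\mathcal D}\max_{\mathcal K}f$.*

Apply it to (16), with $\mathcal K=\kappa\mathcal B$ in the weak topology of $L^2(V_B)$ and $\mathcal D=U_{\rm ad}$. We obtain a single $p\in E$ such that $q=q^p$ satisfies (4) and (6).

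Finally, $g_2+a\partial_tq-c_0p\in L^2(Q)$, $p\in L^2(V_B)$, and $Z\subset C([0,T];H)$ continuously. So the right-hand side of (7) defines an element $\Lambda\in Z^*$. ∎

In [1], $Z$ is built on $H^1(\Omega)$ for Dirichlet as well as Neumann conditions. The last paragraph applies unchanged to that space, with $\langle Bv,p\rangle$ read as $\int_\Omega\nabla v\cdot\nabla p$.

## 6. A complementarity condition

The proofs of the main theorems of [1] are now complete. In [1, Theorem 4.10], as in Theorem 3, equation (7) is the only condition on $\Lambda$. The final remark of [1] notes that no complementary slackness condition was obtained. Our method gives one: $\Lambda$ vanishes where the obstacle is inactive. Weak stationarity conditions for Allen–Cahn inequalities were obtained by penalization in [12].

**Proposition 4.** *Let $F_1$ be the indicator function of $[-1,1]$. In Theorem 3, one can choose $(p,q,\Lambda)$ so that $\Lambda$ vanishes on*
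$$\mathcal T=\{\xi\in Y:\ \xi(0)=0,\ |\xi|\le1-|\bar\varphi|\text{ a.e.}\}.$$

*Proof.* Keep the notation of Section 5 and fix $\xi\in\mathcal T$. Replace the frozen phase by $\tilde\varphi=\bar\varphi+s\xi$, and let $\tilde\theta\in X_A$ solve (1) with this phase and the control $\bar u+sh$.

Let $\zeta\in\partial\Phi(\bar\varphi)$ be the subgradient in (2). Since $|\bar\varphi\pm\xi|\le1$, we have $\langle\zeta,\xi\rangle=0$ at a.e. time, and hence $\zeta\in\partial\Phi(\tilde\varphi)$. Lemma 3 therefore applies with
$$k_s=\ell(\tilde\varphi)\tilde\theta-a\bar\theta-F_2'(\tilde\varphi)+F_2'(\bar\varphi)-s(\partial_t\xi+B\xi),$$
and gives $\Gamma(\varphi_s)\le\Gamma(\tilde\varphi)+\kappa N(k_s)$.

By dominated convergence, $s^{-1}\partial_t(\hat\ell(\tilde\varphi)-\hat\ell(\bar\varphi))\to\partial_t(a\xi)$ in $L^2(L^{4/3})$. By (8), $(\tilde\theta-\bar\theta)/s\to\eta$ in $W_A$, where now
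$$\partial_t\eta+A\eta=h-\partial_t(a\xi),\qquad\eta(0)=0.$$
Dominated convergence also gives
$$k_s/s\to k:=a\eta-c_0\xi-\partial_t\xi-B\xi\quad\text{in }L^2(V_B^*),$$
$$\big(\Gamma(\tilde\varphi)-\Gamma(\bar\varphi)\big)/s\to\gamma:=(g_1-a(T)g_3,\xi(T))+\int_Q(g_2+a\partial_tq^0)\xi.$$
Thus (15) yields $0\le\int_Q(q^0+\beta_5\bar u)h+\gamma+\kappa N(k)$.

By (12) and integration by parts,
$$\int_Qap\eta=\int_Q(q^p-q^0)h+\int_Qa\xi\,\partial_t(q^p-q^0).$$
Writing $\Lambda^p$ for the functional (7) with $q=q^p$, we conclude that
$$\max_{p\in\kappa\mathcal B}\Big(\int_Q(q^p+\beta_5\bar u)(u-\bar u)+\langle\Lambda^p,\xi\rangle\Big)\ge0\qquad\text{for all }(u,\xi)\in U_{\rm ad}\times\mathcal T.$$
The minimax theorem gives one $p$ that works for all $(u,\xi)$. Taking $\xi=0$ gives (6). Taking $u=\bar u$ and $\pm\xi$ gives $\langle\Lambda^p,\xi\rangle=0$. ∎

For $B=-\Delta$, this implies $\langle\Lambda,(1-|\bar\varphi|)\chi\rangle=0$ for all $\chi\in C_c^\infty(Q)$. We do not claim the sign condition $\langle\Lambda,p\rangle\ge0$ that is also discussed in [1].
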